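\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{leftmargin=*}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{B}^d}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Hf}{\mathcal{H}_{\mathrm{f}}}
\newcommand{\Df}{\mathcal{D}_{\mathrm{f}}}
\newcommand{\PO}{\mathcal{P}}
\newcommand{\FR}{\mathcal{F}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\XD}{X^{\mathrm{D}}}
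\newcommand{\XOD}{X^{\mathrm{OD}}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\sH}{\sigma_{\mathrm{Hall}}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\title[Linearity of the Hall current from a commutator identity]{Linearity of the quantum Hall current to all orders from one commutator identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marcelli and Monaco proved that the current in the non-equilibrium almost-stationary state of a gapped crystal obeys Kubo's formula to all orders in the applied electric field. Their proof, like its later versions for interacting fermions, first expresses the current through the Hall conductivity of the perturbed state, and then uses a Chern--Simons formula to show that this conductivity equals the unperturbed one. We give a proof which needs neither step. In the equilibrium frame the current operator is a sum of three commutators. After an integration by parts these give, respectively, the error term, zero, and Kubo's formula. The hypotheses are unchanged and cover continuum as well as discrete models. A short construction of the state is included, so that the proof is self-contained.
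\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

In a quantum Hall system or a Chern insulator, an electric field of strength $\eps$ drives a transverse current $j$. Linear response theory \cite{Kubo} computes $j$ to first order in $\eps$, and the resulting coefficient $\sH$ is proportional to a Chern number \cite{TKNN}. This alone does not account for the accuracy of the measured quantization \cite{KDP}, since experiments are performed at non-zero field. One also wants to know that no higher power of $\eps$ contributes:
\begin{equation}\label{eq:intro}
j=\eps\,\sH+\Or(\eps^{n+1})\qquad\text{for every } n\in\N .
\end{equation}

For systems driven by a time-dependent magnetic flux, as in Laughlin's argument \cite{Laughlin}, statements of this kind are due to Klein and Seiler \cite{KS} and to Bachmann, De Roeck, Fraas and Lange \cite{BDFL}. Marcelli and Monaco \cite{MM} proved \eqref{eq:intro} for a gapped periodic Hamiltonian $H_0$ perturbed by a linear potential, $H^\eps=H_0-\eps Y$. The current is there evaluated in the \emph{non-equilibrium almost-stationary state} (NEASS) of \cite{Teufel,MPT}. This is a projection $P=U\Pi_0U^*$, obtained from the Fermi projection $\Pi_0$ by a periodic unitary $U$, which commutes with $H^\eps$ up to $\Or(\eps^{n+1})$. With $\tau$ the trace per unit volume,
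\begin{equation}\label{eq:sigma}
j=\tau\big(\iu[H_0,X]\,P\big),\qquad
\sH:=\iu\,\tau\big(\Pi_0\big[[\Pi_0,X],[\Pi_0,Y]\big]\big).
\end{equation}

The proof in \cite{MM} has two stages. The first rewrites $j$ in terms of the compressed operators $PH_0P$, $PXP$ and $PYP$, and uses a vanishing lemma for their commutators to reduce it to $\eps$ times the Chern marker of $P$. The second is a Chern--Simons formula, in the spirit of \cite{KS}, which shows that $P$ and $\Pi_0$ have the same Chern marker. The extensions to interacting lattice fermions by Wesle, Marcelli, Miyao, Monaco and Teufel \cite{WMMMT} and by Teufel and Wesle \cite{TW} also pass through the Hall coefficient of the perturbed state and a Chern--Simons lemma. For a recent treatment by formal perturbation theory of Bloch bands, see \cite{FML}.

\medskip

Here we reprove the theorem of \cite{MM}, under the same hypotheses, without ever forming the Chern marker of $P$ (Theorem~\ref{thm:main}). The argument consists of two observations.
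\begin{enumerate}
\item In a stationary state, the time derivative of a periodic observable has zero expectation. In the current $\iu[H^\eps,X]$ we may therefore change $X$ by any periodic operator, at the price of an error proportional to $[H^\eps,P]$. We change it into $U\XD U^*$, where $\XD$ is the block-diagonal part of $X$ with respect to $\Pi_0$.
\item After conjugation by $U^*$ the state is $\Pi_0$ and the position is $\XD$, and neither depends on $\eps$. The Hamiltonian becomes $G-\eps Y$ with $G$ periodic. All the nonlinear dependence on $\eps$ is in $G$, whose contribution is a total derivative in the crystal momentum. The remaining term $-\eps Y$ is linear in $\eps$ and gives Kubo's formula.
\end{enumerate}
The outcome is an exact formula for $j-\eps\,\sH$, valid whether or not $P$ is almost stationary (Proposition~\ref{prop:identity}). Its proof uses only the Leibniz rule and the vanishing of traces of commutators.

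The ingredients are old. The splitting of the position operator, and the use of its intraband part for dressed bands, belong to the theory of Bloch electrons \cite{Blount,PST}; the splitting is applied to first-order response in \cite{MPT}. Observation (1) starts from the principle behind the virial theorem. What we have not found in the literature is their combination in the identity \eqref{eq:three}. As for the NEASS, its order-by-order construction is standard \cite{Nenciu,Teufel,MM}, and the contour integral we use goes back at least to \cite{ASY}. We only shorten the construction, by replacing the expansion in nested commutators with a single derivative. No result of these papers is used as an input.

\medskip

Section~\ref{sec:model} fixes the setting. The NEASS is constructed in Section~\ref{sec:neass}, and its current is computed in Section~\ref{sec:kubo}. The Appendix checks the routine regularity properties.

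\section{Model and mathematical framework}\label{sec:model}

The setting is that of \cite{MM}.

\subsection{Periodic operators}

Let $\mathcal X$ be $\R^d$ or a discrete subset of it, invariant under a Bravais lattice $\Gamma$. The lattice acts on $\Hi=L^2(\mathcal X,\C^N)$ through a unitary representation by (magnetic) translations $T_\gamma$. Operators commuting with all $T_\gamma$ are called \emph{periodic}. We work throughout in the Bloch--Floquet--Zak representation
\[
\psi\longmapsto\varphi(k,y)=\sum_{\gamma\in\Gamma}\eu^{-\iu k\cdot(y-\gamma)}(T_\gamma\psi)(y).
\]
It identifies $\Hi$ with the space of locally square-integrable functions $k\mapsto\varphi(k)$ from $\R^d$ to a fiber space $\Hf$, the $L^2$ space of a unit cell, which are equivariant: $\varphi(k+\gamma^*)=\varrho_{\gamma^*}\varphi(k)$. Here $\gamma^*$ runs over the dual lattice $\Gamma^*$, and $\varrho_{\gamma^*}$ is multiplication by $\eu^{-\iu\gamma^*\cdot y}$. A periodic operator $A$ acts through fibers $A(k)$ satisfying $A(k+\gamma^*)=\varrho_{\gamma^*}A(k)\varrho_{\gamma^*}^{-1}$. The position operators become $X_j=\iu\,\partial_{k_j}$.

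\subsection{Operator algebras and trace per unit volume}

Let $\Df\subset\Hf$ be the domain of the fiber Hamiltonians, specified in Assumption~\ref{ass} below. For $\Hi_1,\Hi_2\in\{\Hf,\Df\}$, let $\PO(\Hi_1,\Hi_2)$ be the space of periodic operators whose fibers form a smooth map from $\R^d$ to the bounded operators $\mathcal L(\Hi_1,\Hi_2)$. We abbreviate $\PO(\Hf):=\PO(\Hf,\Hf)$. This is a $*$-algebra, with norm $\norm{A}=\max_k\norm{A(k)}$, and
\[
\PO(\Hf,\Df)\subset\PO(\Hf)\subset\PO(\Df,\Hf).
\]
Each of the three spaces is stable under commutation with $X_j$, because
\begin{equation}\label{eq:der}
[X_j,A](k)=\iu\,\partial_{k_j}A(k).
\end{equation}

All algebraic computations are carried out on the dense subspace of smooth equivariant $\Df$-valued functions. Every product below contains at most one factor from $\PO(\Df,\Hf)$, the others being position operators or elements of $\C+\PO(\Hf,\Df)$, and so is defined on this subspace. When the result is the restriction of an element of $\PO(\Hf)$, we identify it with that element.

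Let $\FR\subset\PO(\Hf)$ be the ideal of operators whose fibers have uniformly bounded finite rank. We only need the trace per unit volume on $\FR$, where it is given by
\[
\tau(F)=\frac{1}{(2\pi)^d}\int_{\BZ}\Tr F(k)\,\di k ,
\]
with $\BZ$ a unit cell of $\Gamma^*$. The integrand is $\Gamma^*$-periodic. It is also continuous, by the inequality
\begin{equation}\label{eq:rank}
|\Tr M|\le\rank(M)\,\norm{M}.
\end{equation}

\subsection{The model}

\begin{assumption}\label{ass}
The Hamiltonian $H_0$ is periodic, self-adjoint and bounded from below, and has the following properties.
\begin{enumerate}[label=$(\mathrm{H}_{\arabic*})$]
\item The fibers $H_0(k)$ are self-adjoint on one dense domain $\Df\subset\Hf$, which carries the graph norm of $H_0(0)$, and $H_0\in\PO(\Df,\Hf)$.
\item The Fermi energy $\mu\in\R$ is not in the spectrum of $H_0$. The Fermi projection $\Pi_0=\chi_{(-\infty,\mu)}(H_0)$ has finite trace per unit volume; that is, its fibers have finite rank $m$.
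\end{enumerate}
\end{assumption}

Fix $X,Y\in\{X_1,\dots,X_d\}$, not necessarily distinct. The perturbed Hamiltonian and the current operator are
\[
H^\eps:=H_0-\eps Y,\qquad J:=\iu[H_0,X]=\iu[H^\eps,X]\in\PO(\Df,\Hf).
\]
Estimates of the form $\Or(\eps^n)$ hold in norm, uniformly for $\eps\in[0,1]$.

Let $\mathcal C$ be a positively oriented circle, centered on the real axis, which avoids the spectrum of $H_0$ and encloses exactly its part below $\mu$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:reg}
Let Assumption~\ref{ass} hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $(z,k)\mapsto(H_0(k)-z)^{-1}\in\mathcal L(\Hf,\Df)$ is smooth on $\mathcal C\times\R^d$, and
\[
\Pi_0=\frac{\iu}{2\pi}\oint_{\mathcal C}(H_0-z)^{-1}\,\di z\in\PO(\Hf,\Df).
\]
\item Let $S\in\PO(\Hf,\Df)$ be self-adjoint, and put $U=\eu^{\iu S}$, $P=U\Pi_0U^*$ and $E=[H^\eps,P]$. Then $U-1$, $U^*-1$ and $P$ belong to $\PO(\Hf,\Df)$. Moreover $E\in\FR$, its fibers have rank at most $2m$, and
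\begin{equation}\label{eq:E}
E^*=-E,\qquad \big[[E,P],P\big]=E .
\end{equation}
If $S$ depends polynomially on some real parameters, then the fibers of $U$, $P$ and $E$ are jointly smooth in $k$, $\eps$ and these parameters.
\end{enumerate}
\end{lemma}

\section{Construction of the NEASS}\label{sec:neass}

\begin{theorem}\label{thm:neass}
Under Assumption~\ref{ass}, there are self-adjoint operators $A_1,A_2,\ldots$ in $\PO(\Hf,\Df)$ such that, for every $n\in\N$, the projection
\[
\Pi_n^\eps:=\eu^{\iu\eps\SC_n^\eps}\,\Pi_0\,\eu^{-\iu\eps\SC_n^\eps},\qquad
\SC_n^\eps:=\sum_{j=1}^n\eps^{j-1}A_j,
\]
satisfies $[H^\eps,\Pi_n^\eps]=\eps^{n+1}[R_n^\eps,\Pi_n^\eps]$, with $R_n^\eps\in\PO(\Hf)$ bounded uniformly for $\eps\in[0,1]$.
\end{theorem}

\begin{proof}
It is enough to achieve $E_n^\eps:=[H^\eps,\Pi_n^\eps]=\Or(\eps^{n+1})$. Indeed, by \eqref{eq:E} we can then take $R_n^\eps=\eps^{-n-1}[E_n^\eps,\Pi_n^\eps]$ for $\eps>0$, and $R_n^0=0$.

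We use induction, starting from $\SC_0^\eps=0$ and $E_0^\eps=-\eps[Y,\Pi_0]$. Let $n\ge1$, and suppose that $A_1,\dots,A_{n-1}$ have been found. By Lemma~\ref{lem:reg} and Taylor's formula,
\[
E_{n-1}^\eps=\eps^nC+\Or(\eps^{n+1})\qquad\text{for some } C\in\PO(\Hf).
\]
Dividing \eqref{eq:E} by $\eps^n$ and letting $\eps\to0$ gives $C^*=-C$ and $[[C,\Pi_0],\Pi_0]=C$. Define
\[
A_n:=-\frac{1}{2\pi}\oint_{\mathcal C}(H_0-z)^{-1}\,C\,(H_0-z)^{-1}\,\di z\in\PO(\Hf,\Df).
\]
This operator is self-adjoint, since $C^*=-C$ and complex conjugation reverses the orientation of $\mathcal C$. The commutator of $H_0$ with the integrand is $[C,(H_0-z)^{-1}]$, so that $[H_0,A_n]=\iu[C,\Pi_0]$.

Now let $E(\eps,t):=[H^\eps,\eu^{\iu S}\Pi_0\eu^{-\iu S}]$ with $S=\eps\SC_{n-1}^\eps+tA_n$. This function is smooth, and
\[
\partial_tE(0,0)=\big[H_0,\iu[A_n,\Pi_0]\big]=\iu\big[[H_0,A_n],\Pi_0\big]=-C .
\]
Hence $E_n^\eps=E(\eps,\eps^n)=E(\eps,0)+\eps^n\big(-C+\Or(\eps)\big)$. Since $E(\eps,0)=E_{n-1}^\eps$, the right-hand side is $\Or(\eps^{n+1})$.
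\end{proof}

\section{The Kubo formula to all orders}\label{sec:kubo}

The following is the main theorem of \cite{MM}.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $\Pi_n^\eps$ be defined by any sequence $(A_j)$ with the properties in Theorem~\ref{thm:neass}. Then, for every $n\in\N$,
\[
\tau(J\,\Pi_n^\eps)=\eps\,\sH+\Or(\eps^{n+1}),
\]
with $\sH$ as in \eqref{eq:sigma}.
\end{theorem}

\subsection{Commutators are traceless}

We first record the one property of $\tau$ on which the proof rests.

\begin{lemma}\label{lem:trace}
Let $F\in\FR$. Then $[K,F]\in\FR$ and $\tau([K,F])=0$ in each of these cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $K\in\PO(\Hf)$;
\item $K\in\PO(\Df,\Hf)$ has symmetric fibers, and $F,F^*\in\PO(\Hf,\Df)$;
\item $K$ is a position operator.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (a) is the cyclicity of the trace in each fiber.

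In case (b), $[K,F]=KF-(KF^*)^*\in\FR$. For fixed $k$, the singular value decomposition gives a finite sum $F(k)=\sum_l|\phi_l\rangle\langle\psi_l|$ with $\phi_l,\psi_l\in\Df$. The trace of $[K,F](k)$ is then $\sum_l\big(\langle\psi_l,K(k)\phi_l\rangle-\langle K(k)\psi_l,\phi_l\rangle\big)=0$.

In case (c), the difference quotients of $F(k)$ have uniformly bounded rank, and so has their norm limit $\partial_{k_j}F(k)$. By \eqref{eq:der} and \eqref{eq:rank}, $\Tr\,[X_j,F](k)=\iu\,\partial_{k_j}\Tr F(k)$. The derivative of a $\Gamma^*$-periodic function integrates to zero over $\BZ$.
\end{proof}

\subsection{An exact formula for the current}

Split $X=\XD+\XOD$, where
\[
\XD:=\Pi_0X\Pi_0+(1-\Pi_0)X(1-\Pi_0),\qquad \XOD:=\big[[X,\Pi_0],\Pi_0\big].
\]
Then $\XD$ commutes with $\Pi_0$, while $\XOD\in\PO(\Hf,\Df)$. Expanding the outer commutator in $\XOD$ and using cyclicity, we can write \eqref{eq:sigma} as
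\begin{equation}\label{eq:sigma2}
\sH=-\iu\,\tau\big(\XOD[Y,\Pi_0]\big).
\end{equation}

\begin{proposition}\label{prop:identity}
Let $S\in\PO(\Hf,\Df)$ be self-adjoint, and put $U=\eu^{\iu S}$, $P=U\Pi_0U^*$ and $B=U^*[X,U]+\XOD$. Then, for every $\eps\in\R$,
\begin{equation}\label{eq:identity}
\tau(JP)=\eps\,\sH-\iu\,\tau\big(B\,U^*[H^\eps,P]\,U\big).
\end{equation}
\end{proposition}

\begin{proof}
We have
\[
U^*XU=\XD+B,\qquad \Ht:=U^*H^\eps U=G-\eps Y,
\]
where $G:=U^*H_0U-\eps\,U^*[Y,U]$. By Lemma~\ref{lem:reg} and \eqref{eq:der}, $B\in\PO(\Hf,\Df)$, and $G\in\PO(\Df,\Hf)$ has symmetric fibers. Since $X$ and $Y$ commute, $[Y,\XD]=-[Y,\XOD]$. Therefore
\begin{equation}\label{eq:three}
U^*[H^\eps,X]\,U=[\Ht,B]+[G,\XD]+\eps\,[Y,\XOD].
\end{equation}
Multiply on the right by $\Pi_0$, and apply the Leibniz rule to each term:
\begin{align*}
[\Ht,B]\,\Pi_0&=[\Ht,B\Pi_0]-B\,[\Ht,\Pi_0],\\
[G,\XD]\,\Pi_0&=[G\Pi_0,\XD],\\
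[Y,\XOD]\,\Pi_0&=[Y,\XOD\Pi_0]-\XOD[Y,\Pi_0].
\end{align*}
The operators $B\Pi_0$, $G\Pi_0$ and $\XOD\Pi_0$ belong to $\FR$, and both $B\Pi_0$ and its adjoint $\Pi_0B^*$ belong to $\PO(\Hf,\Df)$. By Lemma~\ref{lem:trace}, the first commutator on each right-hand side is traceless: use (b) and (c) for $\Ht=G-\eps Y$, (a) and (c) for $\XD=X-\XOD$, and (c) for $Y$. Thus
\[
\tau(JP)=\tau(U^*JU\,\Pi_0)=-\iu\,\tau\big(B\,[\Ht,\Pi_0]\big)-\iu\eps\,\tau\big(\XOD[Y,\Pi_0]\big).
\]
This is \eqref{eq:identity}, by \eqref{eq:sigma2} and $[\Ht,\Pi_0]=U^*[H^\eps,P]\,U$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Apply Proposition~\ref{prop:identity} with $S=\eps\SC_n^\eps$. The fibers of $[H^\eps,\Pi_n^\eps]$ have rank at most $2m$, so \eqref{eq:rank} gives
\[
\big|\tau(J\,\Pi_n^\eps)-\eps\,\sH\big|\le\frac{2m\,|\BZ|}{(2\pi)^d}\,\norm{B}\,\norm{[H^\eps,\Pi_n^\eps]}.
\]
The fibers of $B$ are jointly continuous in $(\eps,k)$ by Lemma~\ref{lem:reg}, so $\norm{B}$ is bounded for $\eps\in[0,1]$. The last factor is at most $2\eps^{n+1}\norm{R_n^\eps}=\Or(\eps^{n+1})$. \qed

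\begin{remark}
The invariance of the Chern marker, which is an input in \cite{MM}, is a by-product here. The proof of Proposition~\ref{prop:identity} never uses $[H_0,\Pi_0]=0$, and remains valid if $H_0$ is replaced by $0$ while $\Pi_0$ is kept. The operator $UBU^*=X-U\XD U^*$ has the same off-diagonal part as $X$ with respect to $P$. Hence \eqref{eq:identity} then says that the expression \eqref{eq:sigma2} takes the same value for $P$ as for $\Pi_0$.
\end{remark}

\appendix

\section{Regularity of the projections}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
(i) Let $\delta>0$ be the distance from $\mathcal C$ to the spectrum of $H_0$. The bound $\norm{(H_0(k)-z)\phi}\ge\delta\norm{\phi}$, for all $z\in\mathcal C$ and $\phi\in\Df$, holds for almost every $k$, and by continuity for every $k$. As $H_0(k)$ is self-adjoint, $H_0(k)-z$ is an isomorphism from $\Df$ onto $\Hf$. Inversion is a smooth map, and the expression for $\Pi_0$ is Riesz's formula.

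(ii) The norm of $\Df$ dominates that of $\Hf$, so $\mathcal L(\Hf,\Df)$ is a Banach algebra. The power series $S\mapsto\eu^{\pm\iu S}-1$ define smooth maps of this algebra into itself. This proves all the claims on $U$ and $P$.

On $\Df$, the operator $P(k)H_0(k)$ agrees with the adjoint of the bounded operator $H_0(k)P(k)$. Hence
\[
E=H_0P-(H_0P)^*-\eps\,[Y,P].
\]
Together with \eqref{eq:der}, this shows that $E$ lies in $\PO(\Hf)$, depends smoothly on the parameters, and satisfies $E^*=-E$. Finally, the Leibniz rule applied to $P=P^2$ gives $E=EP+PE$. So the fibers of $E$ have rank at most $2m$, and $PEP=0$. It follows that $[[E,P],P]=EP+PE-2PEP=E$.
\end{proof}

\end{document}
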